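\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}^n}
\newcommand{\B}{\mathbb{B}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[2]{\bigskip\noindent{\bf #1.} {\em #2}\medskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]

\title{One-dimensional symmetry fails in every direction of every
non-abelian Carnot group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and Main Results}

De Giorgi asked whether a solution of
$$\Delta u+u(1-u^2)=0\quad\mbox{in }\R^N,\qquad |u|\le1,$$
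with a positive derivative in some direction must depend on a single linear
variable. The answer is yes for $N=2$ \cite{gg} and $N=3$ \cite{ac,aac}, and for
$N\le8$ if $u$ tends to $\pm1$ in that direction \cite{sa}. It is no for $N\ge9$
\cite{dkw}. Recent preprints remove the assumption on the limits for $N=4$
\cite{cf,ll} and for $N\le 8$ \cite{oa}. If the limits are uniform, the statement is
known as Gibbons' conjecture and holds in every dimension \cite{bbg,bhm,fa}.

The same questions can be asked for the equation
\begin{equation}\label{eq}
\Delta_Gu+f(u)=0\quad\mbox{in }G,
\end{equation}
where $\Delta_G$ is a sub-Laplacian on a Carnot group $G$. Gibbons' conjecture holds
in the horizontal directions, by \cite{bp1} for the Heisenberg group $\Hn$ and by
\cite{bl1} in general. On the other hand, Birindelli and Lanconelli \cite{bl2}
constructed a solution in $\Hn$ that increases from $-1$ to $1$ along the center and
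is not one-dimensional. They assume that $f$ is odd, positive in $]0,1[$, with
$f(1)=0$ and $f'(0)>0$. The arXiv version of their paper raises two questions: whether
the limits are uniform, and whether the theorem extends to Carnot groups.

Birindelli and Valdinoci \cite{bv} later carried the construction over to the Grushin
plane, again for odd $f$ with $f'(0)>0$. Monotonicity along the right invariant
fields of the Heisenberg group was studied in \cite{bfv}, where it is shown to imply
stability. For the related Bernstein problem in $\Hn$ see \cite{gv} and the references
there. The constructions of \cite{bl2,bv} rest on the reflection $t\mapsto-t$ of the
vertical variable. A general Carnot group offers no such symmetry, and we know of no
earlier construction that does without it.

In this paper we show that De Giorgi's statement is false in \emph{every}
non-abelian Carnot group and in \emph{every} direction, even for minimizers of the
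energy. The reflection is replaced by the Borsuk--Ulam theorem. In $\Hn$ we
also remove the oddness of $f$ and the condition at $0$, and we show that the limits
along the center are never uniform.

\medskip
We first fix the notation. The group $(G,\circ)$ is simply connected, with identity $e$ and
Lie algebra
$$\g=V_1\oplus\dots\oplus V_r,\qquad [V_1,V_j]=V_{j+1},\qquad V_r\ne0=V_{r+1}.$$
It is non-abelian when its step $r$ is at least $2$. Given an orthonormal basis
$X_1,\dots,X_m$ of $V_1$, seen as left invariant vector fields, we set
$$\Delta_G=X_1^2+\dots+X_m^2,\qquad \nabla u=(X_1u,\dots,X_mu).$$
We write $\xi_j$ for the component of $\log\xi$ in $V_j$. The Carnot--Carath\'eodory
distance $d_c$ is left invariant and geodesic. It satisfies
$d_c(e,\xi)\le C\sum_j|\xi_j|^{1/j}$, and its balls of radius $\rho$ have measure
$c\rho^Q$, where $Q$ is the homogeneous dimension.

A \emph{direction} is an element $Z\ne0$ of $\g$. It acts by left translations, which
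preserve (\ref{eq}). We set
$$\partial_Zu(\xi)=\frac{d}{ds}\,u(\exp(sZ)\circ\xi)\Big|_{s=0},\qquad
u^\pm(\xi)=\lim_{s\to\pm\infty}u(\exp(sZ)\circ\xi).$$
In $\Hn$, with the usual coordinates $(z,t)$, the direction of the center gives
$\partial_Z=\partial_t$. We call $u$ \emph{one-dimensional} if
$u(\xi)=U(\lambda(\log\xi))$ for some linear form $\lambda$ on $\g$ and some
$U:\R\to\R$.

Let $f:[-1,1]\to\R$ be Lipschitz continuous and let $W(s)=\int_s^1f$. We consider the
following hypotheses:

\medskip
(F1) $f(-1)=f(1)=0$,

(F2) $W>0$ in $]-1,1[$ and $W(-1)=0$,

(F3) $f$ is odd.

\medskip\noindent
All three follow from the hypotheses of \cite{bl2}. Our main result is the following.

\begin{thm}\label{main}
Let $G$ be a non-abelian Carnot group, let $Z$ be any direction, and let $f$ satisfy
{\rm(F1)--(F3)}. Then (\ref{eq}) has a solution $u$ which is a global minimizer, is not
one-dimensional, and satisfies
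$$|u|<1,\qquad \partial_Zu>0\quad\mbox{in }G.$$
Moreover:
\begin{enumerate}
\item[(i)] If $Z\notin V_3\oplus\dots\oplus V_r$, and in particular for every $Z$ when
$G$ has step two, $u$ can be chosen with $u^\pm\equiv\pm1$.
\item[(ii)] For every $Z$, given a compact set $K\subset G$ and $\delta>0$, $u$ can be
chosen with $|u^\pm\mp1|<\delta$ on $K$.
\end{enumerate}
\end{thm}

For two families of groups we can say more. A group of step two is \emph{of Heisenberg
type} if, for every linear form $\lambda$ on $V_2$, the skew form
$\lambda([\cdot,\cdot])$ on $V_1$ is represented by a multiple of an orthogonal matrix.
The \emph{model filiform group} of step $r\ge2$ has a basis $A,B_1,\dots,B_r$ of $\g$, with
$A,B_1$ orthonormal, whose only nonzero brackets are $[A,B_j]=B_{j+1}$, $j<r$. The first
family contains $\Hn$ and the second contains the Engel group.

\begin{thm}\label{nonodd}
Let $G$ be of Heisenberg type or model filiform, and let $f$ satisfy only {\rm(F1)} and
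{\rm(F2)}. Then for every direction $Z$ there is a solution as in Theorem \ref{main} with
$u^\pm\equiv\pm1$. If $G=\Hn$ and $\partial_Z=\partial_t$, it can be chosen to depend
only on $|z|$ and $t$.
\end{thm}

Here we extend $f$ by zero outside $[-1,1]$ and set
$$E(u;\Omega)=\int_\Omega\Big(\frac12|\nabla u|^2+W(u)\Big).$$
A \emph{solution} is a continuous weak solution with values in $[-1,1]$. It is a
\emph{minimizer} in $\Omega$ if no perturbation with compact support in $\Omega$
lowers $E$, and a \emph{global} minimizer if $\Omega$ is the whole space. By the Schauder theory
of \cite{fo}, solutions of (\ref{eq}) lie in the intrinsic H\"older class
$\Lambda^{2+\alpha}_{\rm loc}$ and satisfy the equation pointwise, as required in
\cite{bl2}. They are smooth when $f$ is.

\medskip
Theorem \ref{main} has the following consequence.

\begin{cor}
For the equation $\Delta_Gu+u(1-u^2)=0$, De Giorgi's statement is false in every
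direction of every non-abelian Carnot group. In step two it is false even if one also
assumes $u^\pm\equiv\pm1$.
\end{cor}
{\bf Proof.} Here $W(s)=(1-s^2)^2/4$, so (F1)--(F3) hold. \hfill$\Box$

\medskip
Together with \cite{dkw} and the preprint \cite{oa}, this leaves $\R^N$, $N\le8$, as the
only Carnot groups in which the statement is true. It also shows that the uniform
limits in the horizontal Gibbons theorem of \cite{bp1} cannot be replaced by
monotonicity and pointwise limits.

The question on uniform limits has an elementary answer, which we shall also use to
exclude one-dimensional symmetry.

\begin{pro}\label{unif}
Let $T\in[\g,\g]$ and let $h:G\to\R$ satisfy $h(\exp(sT)\circ\xi)=h(\xi)+s$ for all $s$ and
$\xi$. Let $a<b$ and $s_1<s_2$. Then no solution of (\ref{eq}) satisfies $u\le a$ on
$\{h\le s_1\}$ and $u\ge b$ on $\{h\ge s_2\}$. In particular, no solution in $\Hn$ tends to
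$\pm1$ as $t\to\pm\infty$ uniformly in $z$.
\end{pro}
{\bf Proof.} Suppose that $u$ is such a solution. By the interior H\"older estimate and
left invariance, there is $\rho>0$ such that $|u(\xi)-u(\xi')|<b-a$ whenever
$d_c(\xi,\xi')\le\rho$. We claim that $h(\xi')-h(\xi)<s_2-s_1$ for such pairs. Indeed, after
translating both points by a suitable $\exp(sT)$ we have $h(\xi)=s_1$. Then $u(\xi')<b$,
and so $h(\xi')<s_2$. Adding these inequalities along a geodesic gives, for $s\ge1$,
$$s=h(\exp(sT))-h(e)\le(s_2-s_1)\Big(1+\frac{d_c(e,\exp(sT))}{\rho}\Big)\le C\sqrt s .$$
This is false for large $s$. \hfill$\Box$

\bigskip
\noindent{\bf Remark 1.1} One would like to have $u^\pm\equiv\pm1$ in all cases. We do
not prove this: for $Z\in V_3\oplus\dots\oplus V_r$ in a general group we only obtain (ii).
We also do not know whether (F3) can be dropped in every group.

\medskip
\noindent{\bf Remark 1.2} The hypotheses of Theorem \ref{nonodd} are necessary, except
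possibly for the strictness of the inequality in (F2). Indeed, let $u$ be a solution
with $\partial_Zu>0$ and $u^\pm\equiv\pm1$. Then the constants $\pm1$ are solutions, which
gives (F1). The sliding argument in the last step below does not use (F2), and it
shows that $u$ is a global minimizer. Hence so are the constants $\pm1$. The
energy comparison in the second step then gives $W\ge0=W(-1)$.

\section{Proof of Theorem 1.1}

Let $M$ be the Lipschitz constant of $f$. We assume (F1) and (F2) throughout. Hypothesis (F3) is
used only in the fourth and fifth steps.

Until the last step we work with a model operator, to which $\Delta_G$ will be reduced. Let
$\B$ be a Carnot group, possibly abelian, identified with $\R^d$ by exponential
coordinates. Let $Y_1,\dots,Y_m$ be an orthonormal basis of its first layer, possibly
followed by some zero fields, with $Y_1x_1=1$. On $\R^{d+1}=\{(x,t)\}$ consider
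\begin{equation}\label{model}
X_j=Y_j+p_j(x)\partial_t,\qquad \LL=X_1^2+\dots+X_m^2,
\end{equation}
where the $p_j$ are polynomials and the $X_j$ satisfy H\"ormander's condition. These
fields are divergence free and commute with $\partial_t$. The symbols $\nabla$ and $E$,
and the words solution and minimizer, now refer to them and to the equation $\LL u+f(u)=0$. We
write
$$D_R=\{x\in\R^d:|x|<R\},\qquad C_R=D_R\times\R,\qquad u_h(x,t)=u(x,t+h).$$

Let $S^1(\Omega)$ be the space of $u\in L^2(\Omega)$ with $\nabla u\in L^2(\Omega)$. Let
$S^1_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ in it; its elements are extended by
zero. We use the following standard facts on H\"ormander fields. They hold on $G$ and
on $\B$ as well.

\medskip
\noindent(P1) The usual rules for truncations hold in $S^1$, and $S^1_{\rm loc}$ embeds
compactly in $L^2_{\rm loc}$. If $a\in S^1(\Omega)$, $b\in S^1_0(\Omega)$ and $0\le a\le b$,
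then $a\in S^1_0(\Omega)$. See \cite{gn}.

\medskip
\noindent(P2) Weak solutions of $\LL v=g$ satisfy interior H\"older estimates in terms of
$\|v\|_\infty+\|g\|_\infty$. If $\Omega$ is connected, $K\subset\Omega$ is compact and $v\ge0$
solves $\LL v+cv=0$ in $\Omega$ with $|c|\le M$, then $\sup_Kv\le C\inf_Kv$, with $C$ independent of
$v$ and $c$. See \cite{cdg,cgl}.

\medskip
\noindent The difference of two solutions solves a linear equation of this kind. So (P2),
together with Caccioppoli's inequality, gives two further properties.

\medskip
\noindent(P3) If $u\le v$ are solutions in a connected open set, then either $u\equiv v$ or $u<v$.

\medskip
\noindent(P4) Every sequence of solutions has a subsequence that converges to a solution,
locally uniformly and in $S^1_{\rm loc}$. Limits of minimizers are minimizers.

\medskip
Finally, integration by parts gives $\int\phi^2=-2\int x_1\phi X_1\phi$ for test functions $\phi$, whence
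\begin{equation}\label{poinc}
\|\phi\|_2\le2R\,\|\nabla\phi\|_2\qquad\mbox{for }\phi\in S^1_0(C_R).
\end{equation}

We call $\varphi:\overline{C_R}\to[-1,1]$ \emph{admissible} if it is Lipschitz continuous,
nondecreasing in $t$, and equal to $\pm1$ when $\pm t$ exceeds some constant. The proof is divided
into six steps.

\step{First step}{For every admissible $\varphi$, the energy $E(\cdot\,;C_R)$ has a unique
minimum point $u_\varphi$ in $\varphi+S^1_0(C_R)$. It is a solution, it is strictly increasing
in $t$, and it tends to $\pm1$ as $t\to\pm\infty$, locally uniformly in $D_R$. If
$\varphi_n-\varphi\to0$ in $S^1(C_R)$, then $u_{\varphi_n}\to u_\varphi$ locally uniformly.}

Since $|W'(s)|\le M|s\mp1|$, the energy is finite and continuous on $\varphi+S^1(C_R)$. A
minimum point $u$ in $\varphi+S^1_0(C_R)$ exists by (\ref{poinc}), (P1) and Fatou's lemma. Subtracting $(u-1)^+$
lowers the energy by $\frac12\|\nabla(u-1)^+\|_2^2$, so $u\le1$. Likewise $u\ge-1$, and $u$ is
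a solution.

Next we note that
\begin{equation}\label{notzero}
\varphi_h-\varphi\notin S^1_0(C_R)\qquad\mbox{for }h>0.
\end{equation}
Otherwise, adding translates, $\varphi_{nh}-\varphi\in S^1_0(C_R)$ for all $n$. The $L^2$ norms
of these functions tend to infinity while those of their gradients stay bounded, against
(\ref{poinc}).

We now compare minimum points by taking their minimum and maximum, as in \cite{mo}. Let $u,v$
be two of them and let $h>0$. Since $\varphi\le\varphi_h$, the function $\psi=(u-v_h)^+$ lies in
$S^1_0(C_R)$. We have
$$E(u-\psi)+E(v_h+\psi)=E(u)+E(v_h),$$
and $v_h$ is a minimum point for the datum $\varphi_h$. Therefore $u-\psi$ is a minimum point for
$\varphi$, hence a solution. By (P3), either $\psi\equiv0$ or $\psi>0$ everywhere. In the second
case $u-v_h\in S^1_0(C_R)$, against (\ref{notzero}). So $u\le v_h$, and (\ref{notzero}) and (P3)
give $u<v_h$. Letting $h\to0$ and exchanging $u$ and $v$ we get uniqueness. Taking $v=u$ we get
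strict monotonicity. The limits follow from $u-\varphi\in L^2(C_R)$ and (P4).

For the last assertion, note that
$$E(u_{\varphi_n})\le E(u_\varphi+\varphi_n-\varphi)\to E(u_\varphi).$$
So $u_{\varphi_n}-\varphi_n$ is bounded in $S^1_0(C_R)$. By lower semicontinuity and uniqueness,
its only weak limit point is $u_\varphi-\varphi$. We conclude by (P4).

\bigskip
Let $\V$ be the set of global minimizers that do not depend on $t$. Let $\N$ be the set of
functions that vanish at the origin and are locally uniform limits of solutions
$u_{\varphi_n}$ in cylinders $C_{R_n}$ with $R_n\to\infty$. By (P4), both sets are compact for
locally uniform convergence. Every $u\in\N$ is a global minimizer, nondecreasing in $t$. Its
limits $u^\pm(x)$ as $t\to\pm\infty$ belong to $\V$, and $u^-(0)\le0\le u^+(0)$.

Passing to the limit in monotone minimizers on cylinders is also the approach of \cite{jm}. The
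danger is that the limit may not depend on $t$.

\step{Second step}{{\rm(a)} If $w\in\V$ and $w\not\equiv1$, then $\inf w=-1$.
{\rm(b)} If $u\in\N$ depends on $t$, then $\partial_tu$ exists and is continuous and positive.}

(a) For $i\ge1$ let $\zeta_i(t)=\min\{1,(i+1-|t|)^+\}$. Perturb $w$ by $\zeta_i(t)\phi(x)$ with
$\phi\in C_c^\infty(\R^d)$, divide the change of energy by $2i$, and let $i\to\infty$. This
shows that $w$ is a global minimizer on $\B$. We argue on $\B$, and suppose that
$\mu=\inf w\in\,]-1,1[$.

Let $\Omega$ be the $d_c$-ball of $\B$ of radius $\rho$ centered at $0$, and let $Q'$ be the
homogeneous dimension of $\B$. The constant $\mu$ has energy $cW(\mu)\rho^{Q'}$ in $\Omega$,
with $W(\mu)>0$. The function
$$\mu+(1-\mu)\min\{1,\rho-d_c(0,x)\}$$
has energy $O(\rho^{Q'-1})$. So for large $\rho$ the minimum of $E(\cdot\,;\Omega)$ over
$\{z\in\mu+S^1_0(\Omega):\mu\le z\le1\}$ is attained at some $z\not\equiv\mu$.

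Set $\psi=(z-w)^+\in S^1_0(\Omega)$. The function $z-\psi$ is a competitor for $z$, and
$E(z-\psi)+E(w+\psi)=E(z)+E(w)$ in $\Omega$. Hence $w+\psi$ is a global minimizer too. It agrees
with $w$ outside $\Omega$, so $\psi\equiv0$ by (P3). Thus $z\le w$ almost everywhere in $\Omega$.

The same holds for every left translate of $w$. Choose $\gamma>0$ such that
$\{z\ge\mu+\gamma\}$ has positive measure, and let $x_0$ be a density point of this set. By
continuity, $w(y\circ x_0)\ge\mu+\gamma$ for all $y\in\B$. This contradicts the definition of $\mu$.

(b) The quotients $(u_h-u)/h$, $h>0$, are nonnegative and solve linear equations as in (P2).
Their integrals over $D_\rho\times\,]-\rho,\rho[$ are at most $2|D_\rho|$. By (P2) they are locally
bounded and equicontinuous. So they converge locally uniformly as $h\to0$, and the limit
$\partial_tu$ satisfies Harnack's inequality. Since it is not identically zero, it is positive.

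\step{Third step}{Given $R,\kappa>0$, there are $\eta,\ell>0$ such that, for all $w\in\V$, all
admissible $\varphi$ on $\overline{C_R}$ and all $s\in\R$,
\begin{align}
\varphi\le w+\eta\ \mbox{ for }t\le s+\ell&\quad\Longrightarrow\quad
u_\varphi(\cdot,s)\le w+\kappa\ \mbox{ on }\overline{D_{R/2}},\label{up}\\
\varphi\ge w-\eta\ \mbox{ for }t\ge s-\ell&\quad\Longrightarrow\quad
u_\varphi(\cdot,s)\ge w-\kappa\ \mbox{ on }\overline{D_{R/2}}.\label{down}
\end{align}}

We prove (\ref{up}); the proof of (\ref{down}) is symmetric. We may take $s=0$. If the claim
fails, there are $w_n\in\V$, $x_n\in\overline{D_{R/2}}$ and solutions $u_n=u_{\varphi_n}$ with
$$\varphi_n\le w_n+\tfrac1n\ \mbox{ for }t\le2n^2,\qquad u_n(x_n,0)>w_n(x_n)+\kappa .$$
Let $\psi_n=(u_n-w_n-\frac1n)^+$ in $C_R$ and $\psi_n=0$ elsewhere.

The function $t\mapsto\int\psi_n(x,t)\,dx$ is nondecreasing, with values in $[0,2|D_R|]$. So it
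grows by at most $2|D_R|/n$ on some subinterval of $[0,2n^2]$ of length $2n$. We translate in $t$
so that this interval becomes $[-n,n]$. By monotonicity we still have
$\psi_n(x_n,0)\ge\kappa-\frac1n$. Along a subsequence, $w_n\to w\in\V$ and $u_n\to u$ as in (P4).
Then $\psi_n$ converges pointwise to the function $\psi$ equal to $(u-w)^+$ in $C_R$ and to $0$
elsewhere. By our choice of the interval, $\psi$ does not depend on $t$. Moreover $\psi\not\equiv0$.

If $\zeta(t)\ge0$ is Lipschitz with compact support in $]-n,n[$, then $\zeta\psi_n\in S^1_0(C_R)$
by (P1). Testing the difference of the equations for $u_n$ and $w_n$ with $\zeta^2\psi_n$ gives
\begin{equation}\label{cacc}
\int_{\{|t-\tau|<1\}}|\nabla\psi_n|^2\le C\qquad\mbox{for }|\tau|<n-2 .
\end{equation}
Here and below $C$ does not depend on $n$, $\tau$ or $i$.

Take $\zeta=\zeta_i$ as in the second step, with $n>i+3$, and let
$\Omega_i=D_{R+1}\times\,]-i-1,i+1[$. Subtracting $\zeta\psi_n$ from $u_n$ cannot lower its energy.
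We add this nonnegative change of energy to that of $w_n$, and use that
$u_n=w_n+\frac1n+\psi_n$ where $\psi_n>0$. We obtain
\begin{align*}
E(w_n+\zeta\psi_n;\Omega_i)-E(w_n;\Omega_i)
&\le-\int\nabla(\zeta\psi_n)\cdot\nabla\big((1-\zeta)\psi_n\big)\\
&\qquad+M\int\zeta\psi_n\Big((1-\zeta)\psi_n+\frac1n\Big)\ \le\ C+\frac{Ci}{n}.
\end{align*}
The last inequality follows from (\ref{cacc}), because the terms containing $1-\zeta$ vanish
outside $\{i\le|t|\le i+1\}$. Letting $n\to\infty$, we find that $\psi\in S^1_{\rm loc}(\R^{d+1})$ and
\begin{equation}\label{excess}
E(w+\zeta_i\psi;\Omega_i)-E(w;\Omega_i)\le C\qquad\mbox{for all }i.
\end{equation}

It follows that $w+\psi$ is a global minimizer. Indeed, suppose that some
$\phi\in C_c^\infty(\R^{d+1})$ lowers its energy by $\gamma>0$. Given $j$, for large $i$ the slab
$\{|t|<i\}$ contains the disjoint supports of $j$ vertical translates of $\phi$. Adding these
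translates to $w+\zeta_i\psi$ gives a compactly supported perturbation of $w$. By (\ref{excess}) it changes the
energy of $w$ by at most $C-j\gamma$, which is negative for large $j$. This is impossible.

Thus $w+\psi\ge w$ are two solutions that agree outside $C_R$. By (P3), $\psi\equiv0$, a
contradiction.

\step{Fourth step}{Assume {\rm(F3)}. For every $\delta\in\,]0,1[$ there is $u\in\N$ with
$u^+(0)>1-\delta$ and $u^-(0)<-1+\delta$.}

Suppose not. Note that $\V=-\V$ by (F3), and set $\V_\delta=\{w\in\V:w(0)\le1-\delta\}$. Then
\begin{equation}\label{bad}
\mbox{for every }u\in\N,\qquad u^+\in\V_\delta\quad\mbox{or}\quad-u^-\in\V_\delta .
\end{equation}
From this we shall construct odd maps from spheres of arbitrarily large dimension into a fixed
Euclidean space minus the origin.

Let $\mathcal S$ be the set of pairs $v=(v_1,v_2)$ of continuous functions on $\R^d$ with
$-1\le v_1\le v_2\le1$. We give it the topology of locally uniform convergence and the involution
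$$v^*=(-v_2,-v_1).$$
For $\eps\in\,]0,1[$ we write $a<_\eps b$ if $a<b+\eps$ on $\overline{D_{1/\eps}}$. Let $\J_\eps$ be
the set of $v\in\mathcal S$ for which there are $w_1,w_2\in\V$ with
\begin{equation}\label{J}
w_1(0)\le0\le w_2(0),\qquad v_1<_\eps w_1,\qquad w_2<_\eps v_2 .
\end{equation}
Let $\I_\eps$ be the set of $v\in\J_\eps$ for which there is also $w\in\V_\delta$ with
\begin{equation}\label{I}
v_2<_\eps w\qquad\mbox{or}\qquad-w<_\eps v_1 .
\end{equation}
Both sets are open and invariant under $*$, and they shrink as $\eps$ decreases. Condition
(\ref{J}) is preserved when a pair is \emph{widened}, that is, when $v_1$ is decreased and $v_2$ is
increased. The pair $(-1,1)$ lies in every $\J_\eps$.

\medskip
\noindent{\bf Claim.} {\em For every $\eps$ there are $\eps'<\eps$ and a continuous map
$\Psi:\J_{\eps'}\to\I_\eps$ such that, for all $w\in\V$,
\begin{equation}\label{keep}
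v_2<_{\eps'}w\ \Longrightarrow\ \Psi(v)_2<_\eps w,\qquad\quad
w<_{\eps'}v_1\ \Longrightarrow\ w<_\eps\Psi(v)_1 .
\end{equation}}

\noindent{\em Proof of the Claim.} Let $P$ be the nearest point projection of $\R^d$ onto
$\overline{D_{1/\eps}}$. For $L>0$ and $u$ nondecreasing in $t$, set
$$\sigma_L(u)(x)=\big(u(Px,-L),\,u(Px,L)\big).$$
If $u\in\N$, then $\sigma_L(u)$ satisfies (\ref{I}) for every $L$, by (\ref{bad}). It satisfies
(\ref{J}) for large $L$, with $w_1=u^-$ and $w_2=u^+$. So the sets
$\{u\in\N:\sigma_L(u)\in\I_\eps\}$ are open in $\N$, increase with $L$, and cover $\N$. By compactness
we can fix $L$ with $\sigma_L(\N)\subset\I_\eps$.

Next, there are $R\ge2/\eps$ and $\kappa\in\,]0,\eps[$ such that, for admissible $\varphi$ on
$\overline{C_R}$,
\begin{equation}\label{near}
|u_\varphi(0,0)|\le\kappa\quad\Longrightarrow\quad\sigma_L(u_\varphi)\in\I_\eps .
\end{equation}
Otherwise, counterexamples with $R=n$ and $\kappa=1/n$ would have a subsequence converging to an
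element of $\N$. This is impossible because $\I_\eps$ is open.

Let $\eta$ and $\ell$ be given by the third step for these $R$ and $\kappa$. Denote by $\tilde a$ the
Euclidean convolution of $a$ with a fixed nonnegative mollifier supported in $D_1$. Since $\V$ is
compact, we can choose the mollifier so that $|\tilde w-w|\le\eta/2$ on $\overline{D_R}$ for all $w\in\V$. Set
$$\eps'=\min\Big\{\frac\eta2,\frac1{R+1}\Big\},\qquad t_1=1+\ell,\qquad t_2=t_1+L+\ell .$$
For $w\in\V$, the relation $a<_{\eps'}w$ implies $\tilde a\le w+\eta$ on $\overline{D_R}$. Likewise
$w<_{\eps'}a$ implies $\tilde a\ge w-\eta$ there.

For $v\in\J_{\eps'}$ define
$$\varphi_v(x,t)=\begin{cases}
-1&\mbox{for }t\le-t_2-1,\\
\tilde v_1(x)&\mbox{for }-t_2\le t\le-1,\\
\tilde v_2(x)&\mbox{for }1\le t\le t_2,\\
1&\mbox{for }t\ge t_2+1,
\end{cases}$$
and interpolate linearly in $t$ on the three remaining intervals. This datum is admissible. By the
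first step, the solution $u^v=u_{\varphi_v}$ in $C_R$ depends continuously on $v$.

By (\ref{J}), we have $\varphi_v\le w_1+\eta$ for $t\le-1$ and $\varphi_v\ge w_2-\eta$ for $t\ge1$.
So the third step gives
$$u^v(0,-t_1)\le\kappa,\qquad u^v(0,t_1)\ge-\kappa .$$
Let $\tau(v)$ be the point of $[-t_1,t_1]$ nearest to the unique zero of $u^v(0,\cdot)$. Then
$|u^v(0,\tau(v))|\le\kappa$, and $\tau$ is continuous because $u^v(0,\cdot)$ is strictly increasing.
Define
$$\Psi(v)=\sigma_L\big(u^v(\cdot\,,\cdot+\tau(v))\big).$$
This map is continuous, and it takes values in $\I_\eps$ by (\ref{near}).

If $v_2<_{\eps'}w$, then $\varphi_v\le w+\eta$ for $t\le t_2$. By (\ref{up}),
$$\Psi(v)_2\le u^v(\cdot,t_1+L)\le w+\kappa<w+\eps\qquad\mbox{on }\overline{D_{1/\eps}}.$$
The second implication in (\ref{keep}) follows in the same way from (\ref{down}). The Claim is proved.

\medskip
We deduce that \emph{the inclusion $\I_{\eps'}\to\I_\eps$ is homotopic to a constant}. For
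$v\in\I_{\eps'}$ set
$$\hat v=\big(\min\{v_1,\Psi(v)_1\},\ \max\{v_2,\Psi(v)_2\}\big).$$
Move along straight segments from $v$ to $\hat v$, and then from $\hat v$ to $\Psi(v)$. Each pair on
this path is a widening of $v$ or of $\Psi(v)$, so it lies in $\J_\eps$. By (\ref{keep}), it satisfies
(\ref{I}) with the same $w$ and the same alternative as $v$. So the path stays in $\I_\eps$. Then
follow the path
$$s\mapsto\Psi\big((1-s)v+s(-1,1)\big),\qquad0\le s\le1 .$$
It is well defined because the argument of $\Psi$ is a widening of $v$. It ends at $\Psi(-1,1)$, which does not
depend on $v$. All these paths depend continuously on $v$.

We now show by induction on $j$ that, \emph{for every $\eps$, there is a continuous map
$\Theta:\mathbb S^j\to\I_\eps$ with $\Theta(-\theta)=\Theta(\theta)^*$.} For $j=0$ this holds because
$\I_\eps$ contains $\Psi(-1,1)$ and is invariant under $*$. Assume it for $j$, and take such a map into
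$\I_{\eps'}$. It is homotopic to a constant in $\I_\eps$, so it extends to a continuous map from the
upper hemisphere of $\mathbb S^{j+1}$ into $\I_\eps$. The formula $\Theta(-\theta)=\Theta(\theta)^*$
then extends it to all of $\mathbb S^{j+1}$.

By part (a) of the second step and the compactness of $\V_\delta$, there are points
$y_1,\dots,y_J\in\R^d$ such that every $w\in\V_\delta$ is less than $-\frac12$ at one of them. Choose
$\eps<\frac12$ so that all these points lie in $D_{1/\eps}$, and set
$$\Pi(v)=\big(v_1(y_i)+v_2(y_i)\big)_{1\le i\le J}\in\R^J .$$
Then $\Pi(v^*)=-\Pi(v)$. Let $v\in\I_\eps$. Under the first alternative in (\ref{I}) we have
$v_1(y_i)\le v_2(y_i)<0$ for some $i$. Under the second we have $v_2(y_i)\ge v_1(y_i)>0$ for some $i$.
So $\Pi$ does not vanish on $\I_\eps$. Taking $j=J$, we obtain a continuous odd map
$$\Pi\circ\Theta:\mathbb S^J\to\R^J\setminus\{0\}.$$
This contradicts the Borsuk--Ulam theorem and ends the fourth step.

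\medskip
\noindent{\bf Remark 2.1} The functions $1\mp u^\pm$ are nonnegative and solve linear equations as in
(P2). So $|u^\pm\mp1|\le C_K\delta$ on each compact set $K\subset\R^d$, with $C_K$ independent of $\delta$.

\step{Fifth step}{Assume {\rm(F3)}. Suppose that $\B$ is abelian and that $p_j=0$ whenever $Y_j\ne0$, so that
\begin{equation}\label{grushin}
\LL=\Delta_x+q(x)\partial_t^2,\qquad q=\textstyle\sum_jp_j^2 .
\end{equation}
Then there is $u\in\N$ with $u^\pm\equiv\pm1$.}

Here the reflection of \cite{bl2,bv} is available; the case $d=1$, $q=x^2$ is the setting of \cite{bv}. Take
$$\varphi_0(t)=\max\{-1,\min\{t,1\}\}.$$
The map $u\mapsto-u(x,-t)$ preserves $E$ and $\varphi_0$. By uniqueness, $u_{\varphi_0}$ is odd in $t$ in
every cylinder $C_R$. Letting $R\to\infty$ along a sequence, we get a function $u\in\N$ that is odd in $t$.
Then $u^+\ge0$, so $u^+\equiv1$ by part (a) of the second step. Finally $u^-=-u^+$.

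\step{Last step}{We return to the group $G$.}

We shall find a model (\ref{model}) and a smooth surjective submersion $\pi:G\to\R^{d+1}$ with the
following two properties.

\medskip
\noindent(R1) $\pi$ maps some orthonormal basis of $V_1$ to the fields (\ref{model}).

\medskip
\noindent(R2) There is $\beta>0$ such that $\pi(\exp(sZ)\circ\xi)=\pi(\xi)+(0,\beta s)$ for all $s,\xi$. The
same holds, with a possibly different $\beta>0$, for some $T\in[\g,\g]$ in place of $Z$.

\medskip
\noindent H\"ormander's condition for the model is then automatic, by (R1).

\medskip
{\em The case $Z\in V_3\oplus\dots\oplus V_r$.} Let $Z_k$ be the first nonzero component of $Z$, and let
$\lambda$ be a linear form on $V_k$ with $\lambda(Z_k)=1$. Set
$$\B=G/\exp(V_k\oplus\dots\oplus V_r),\qquad\pi(\xi)=(x,t)=(\xi_1,\dots,\xi_{k-1},\lambda(\xi_k)).$$
By the Baker--Campbell--Hausdorff formula,
$$t(\xi\circ\xi')=t(\xi)+t(\xi')+F(x(\xi),x(\xi')),$$
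where $F$ is a polynomial that vanishes when either argument does. This gives (R1), and (R2) with $T=Z$.

\medskip
{\em The case $Z\notin V_3\oplus\dots\oplus V_r$.} Let $Z_1,Z_2$ be the first two components of $Z$. Choose
a linear form $\lambda\ne0$ on $V_2$, with $\lambda(Z_2)>0$ if $Z_1=0$. The skew form
$\omega=\lambda([\cdot,\cdot])$ on $V_1$ is not zero. So $V_1$ has an orthonormal basis
$A_1,\dots,A_d,B_1,\dots,B_{m-d}$, with $1\le d\le m/2$, such that
$$\omega(A_j,B_j)=a_j>0\qquad\mbox{for }j\le d,$$
and $\omega$ vanishes on all other pairs of basis vectors. After a rotation in each plane spanned by $A_j$
and $B_j$, we may assume that $Z_1$ is a combination $\sum z_jB_j$ of the $B_j$ alone. Choose constants
$c_j$ such that
$$\beta=\lambda(Z_2)+\sum_jc_jz_j>0 .$$
Write $\xi_1=\sum x_jA_j+\sum y_jB_j$, and set $\pi(\xi)=(x,t)$ with
$$t=\lambda(\xi_2)+\frac12\sum_{j\le d}a_jx_jy_j+\sum_{j\le m-d}c_jy_j .$$
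Since $(\xi\circ\xi')_2=\xi_2+\xi'_2+\frac12[\xi_1,\xi_1']$, we have
\begin{equation}\label{law}
t(\xi\circ\xi')=t(\xi)+t(\xi')+\sum_{j\le d}a_j\,x_j(\xi)\,y_j(\xi').
\end{equation}
Taking $\xi'=\exp(sA_j)$ or $\xi'=\exp(sB_j)$, we see that $\pi$ maps
$$A_j\mapsto\partial_{x_j},\qquad B_j\mapsto(a_jx_j+c_j)\partial_t\ \ (j\le d),\qquad
B_j\mapsto c_j\partial_t\ \ (j>d).$$
So (R1) holds with an operator of the form (\ref{grushin}), where
\begin{equation}\label{q}
q(x)=\sum_{j\le d}(a_jx_j+c_j)^2+\sum_{j>d}c_j^2 .
\end{equation}
Since $x(\exp(sZ))=0$ and $t(\exp(sZ))=\beta s$, formula (\ref{law}) also gives (R2). For $T$ we take any
element of $V_2$ with $\lambda(T)>0$. (A reduction of this kind, with $c_j=0$, is used for minimal graphs in $\Hn$
in \cite{gv}.)

\medskip
{\em The solution.} Let $U\in\N$ be given by the fourth step in the first case, and by the fifth step in the
second. Set $u=U\circ\pi$. By (R1), $u$ solves (\ref{eq}). By (R2) and part (b) of the second step,
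$\partial_Zu>0$ and $\partial_Tu>0$; in particular $|u|<1$. Assertion (i) follows from the fifth step.
Assertion (ii) follows from (i) in the second case, and from Remark 2.1, with $\delta$ small enough, in the first.

\medskip
{\em The solution is not one-dimensional.} Suppose that $u=\Phi\circ h$, where $h(\xi)=\nu(\log\xi)$ and $\nu$
is a linear form on $\g$. The function $s\mapsto u(\exp(sT))=\Phi(s\nu(T))$ is strictly increasing. So
$\nu(T)\ne0$, and after a change of sign $\Phi$ is strictly increasing on $\R$. Let $V_k$ be the last layer on
which $\nu$ does not vanish. Then $k\ge2$, since $T\in[\g,\g]$. If $T'\in V_k$ and $\nu(T')=1$, the
Baker--Campbell--Hausdorff formula gives $h(\exp(sT')\circ\xi)=h(\xi)+s$. This contradicts Proposition \ref{unif}.

\medskip
{\em The solution is a global minimizer.} We use the foliation idea of \cite{aac} together with the sliding
method of \cite{bn,bp2}. Recall that $U$ is a limit of solutions $u_{\varphi_n}$ in cylinders $C_{R_n}$. Fix a
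ball $\Omega\subset G$, take $n$ so large that $\pi(\overline\Omega)\subset C_{R_n}$, and set
$$v^h=(u_{\varphi_n})_h\circ\pi .$$
These solutions depend continuously on $h$, increase strictly with $h$, and tend to $\pm1$ on
$\overline\Omega$ as $h\to\pm\infty$. By (P4) it is enough to show that $v^0$ is a minimizer in $\Omega$.

Let $z$ be a minimum point of $E(\cdot\,;\Omega)$ in $v^0+S^1_0(\Omega)$. By truncation we may take $|z|\le1$, so that $z$ is a
solution. For $h\ge0$ test the equations for $z$ and $v^h$ with $\psi=(z-v^h)^+\in S^1_0(\Omega)$. The Sobolev
inequality on $G$ (see \cite{fo}) gives
$$\|\nabla\psi\|_2^2\le M\|\psi\|_2^2\le C\,|\{z>v^h\}|^{2/Q}\,\|\nabla\psi\|_2^2 .$$
So $z\le v^h$ as soon as the set $\{z>v^h\}$ has small enough measure.

A function bounded below by a positive constant cannot lie in $S^1_0(\Omega)$, by (P1) and the Sobolev
inequality. Hence $z\not\equiv1$, and $z\not\equiv v^h$ for $h>0$. By (P3), $z<1$ in $\Omega$. It follows that
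$|\{z>v^h\}|\to0$ as $h\to\infty$, and so $z\le v^h$ for large $h$. Let $h_0$ be the least $h\ge0$ with this
property. If $h_0>0$, then $z<v^{h_0}$ in $\Omega$ by (P3). So $|\{z>v^h\}|\to0$ as $h\uparrow h_0$, which
contradicts the choice of $h_0$. Thus $z\le v^0$, and in the same way $z\ge v^0$. The proof of Theorem
\ref{main} is complete. \hfill$\Box$

\section{Proof of Theorem 1.2}

We assume only (F1) and (F2). The following statement replaces the fourth and fifth steps.

\step{First step}{Suppose that $\B$ is abelian, and that $E$ is invariant under a group of orthogonal maps of
$\R^d$ that is transitive on spheres. Then there is $u\in\N$, radial in $x$, with $u^\pm\equiv\pm1$.}

By uniqueness, the solution $u_{\varphi_0}$ in $C_R$ is radial in $x$. We translate it in $t$ so that it
vanishes at the origin, and let $R\to\infty$ along a sequence. This gives a radial $u\in\N$.

Let $w$ be $u^+$ or $u^-$. It is a radial $C^2$ solution of $\Delta w=W'(w)$ in $\R^d$. With $\rho=|x|$ we have
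$w'(0)=0$ and
$$\Big(\frac12\,w'^2-W(w)\Big)'=-\frac{d-1}{\rho}\,w'^2\le0 .$$
Hence $W(w)\ge W(w(0))$ everywhere. If $|w(0)|<1$, this keeps $w$ away from $-1$, against part (a) of the second
step of Section 2. So $w(0)=\pm1$, and $w$ is constant by (P3). Since $u^-(0)\le0\le u^+(0)$, we get
$u^\pm\equiv\pm1$.

\step{Last step}{In each case of Theorem \ref{nonodd} there is a map $\pi$ satisfying {\rm(R1)} and {\rm(R2)}
whose model has this symmetry.}

If $G=\Hn$ and $\partial_Z=\partial_t$, take for $\pi$ the identity, with $\B=\mathbb C^n$. The energy is
invariant under the unitary group acting on $z$, so the solution depends only on $|z|$ and $t$.

If $G$ is of Heisenberg type and $Z$ is arbitrary, use the map $\pi$ that leads to (\ref{q}). Then $m=2d$ and all
the $a_j$ are equal. So $q$ is radial after a translation in $x$. The same map works if $G$ is model filiform and
$Z\notin[\g,\g]$, because then $m=2$ and $d=1$.

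Finally, let $G$ be model filiform and let $Z=\sum_{j\ge k}z_jB_j$, with $k\ge2$ and $z_k\ne0$. Set
$$\xi=\exp\Big(\sum_jy_jB_j\Big)\circ\exp(xA),\qquad\pi(\xi)=(x,y_k/z_k).$$
The $B_j$ commute with each other, and $e^{x\,{\rm ad}A}B_1=\sum_j\frac{x^{j-1}}{(j-1)!}B_j$. Therefore $\pi$ maps
$$A\mapsto\partial_x,\qquad B_1\mapsto\frac{x^{k-1}}{(k-1)!\,z_k}\,\partial_t,$$
and (R2) holds with $T=Z$. The energy is invariant under $x\mapsto-x$.

In all cases, the last step of Section 2 shows that the lift to $G$ of the function found in the first step has
the required properties. \hfill$\Box$

\end{document}
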